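\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{question}[defin]{Question}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem{remark}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ukappa}{\underline{\kappa}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\Aut}{\operatorname{Aut}}
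\newcommand{\cf}{\operatorname{cf}}

\title[The stability spectrum of tame AECs in ZFC]{The stability spectrum of tame abstract elementary classes in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in ZFC, the eventual stability spectra of tame abstract elementary classes with a monster model. To each stable such class we attach a set of ultrafilters, and show that a high-enough $\mu$ is a stability cardinal exactly when each of the corresponding ultrapowers of $\mu$ has size $\mu$. Conversely, every set of ultrafilters gives the eventual spectrum of some tame class. This answers a question of Vasey, who described the spectrum under the singular cardinal hypothesis. We also remove that hypothesis from his theorem on the existence of saturated models.

The first-order form of the spectrum, $\mu = \mu^{<\kappa}$, holds eventually for all $\aleph_n$-tame classes. Its failure for some tame class is equiconsistent with a measurable cardinal.
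\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

By Shelah's stability spectrum theorem \cite[III.5.15]{shfo}, a stable first-order theory $T$ is stable in a cardinal $\mu$ above its first stability cardinal if and only if $\mu = \mu^{<\kappa (T)}$. The proof rests on the finite character of forking. In an abstract elementary class (AEC), types need not have finite character. The usual substitute is tameness, isolated by Grossberg and VanDieren \cite{gv06}. They showed that a tame AEC with a monster model which is stable in $\lambda$ is stable in every $\mu = \mu^\lambda$. Other sufficient conditions for stability were found in \cite{bkv, vas-ss}.

The first exact description is due to Vasey \cite{vas18}. To a stable tame AEC $\K$ with a monster model he attached a class $\uchi (\K)$ of regular cardinals, the lengths of chains along which splitting has local character. He proved that, \emph{if the singular cardinal hypothesis (SCH) holds}, then a high-enough $\mu$ is a stability cardinal if and only if $\cf (\mu) \in \uchi (\K)$ \cite[4.22]{vas18}. Under the same hypothesis he determined the high-enough cardinals carrying a saturated model \cite[5.8]{vas18}. He asked whether the stability spectrum can be characterized in ZFC \cite[Question 1.1]{vas18}. He also left open whether $\uchi (\K)$ is always an end segment of the regular cardinals, and whether the cardinal $\lambda' (\K)$ in his threshold admits any general bound.

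Vasey settled these last two points for classes in which splitting is continuous, and later work on strictly stable AECs, such as \cite{leung, bema}, also assumes continuity. Even with continuity, his description of the spectrum \cite[11.4]{vas18} depends on cardinal arithmetic, as does the recent computation for a concrete class in \cite[\S3.3]{fhm}. The difficulty is that one obtains stability in $\mu$ either from $\mu = \mu^\lambda$ or from stability in unboundedly many smaller cardinals. When SCH fails, neither need be available.

\subsection{Outline of the main results}

We answer Vasey's question with no additional hypothesis on the class or on the universe. Write $H_1 := \beth_{(2^{\LS (\K)})^+}$.

\textbf{Theorem \ref{main}.} Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model. There are cardinals $\lambda < H_1$ and $\lambda^\ast < \beth_{H_1}$, and a set $\U$ of ultrafilters on $\lambda$, such that the following are equivalent for every $\mu \ge \lambda^\ast$:
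\begin{itemize}
\item $\K$ is stable in $\mu$.
\item $\K$ has a saturated model of cardinality $\mu$.
\item $|\mu^\lambda / U| = \mu$ for all $U \in \U$.
\end{itemize}

Regular ultrafilters give the familiar conditions $\mu^\sigma = \mu$. One might hope that no others are needed, but all ultrafilters occur:

\textbf{Theorem \ref{converse}.} For every set $\U$ of ultrafilters on an infinite set $I$, there is an $|I|$-tame AEC with a monster model whose stability cardinals are exactly the $\mu \ge 2^{2^{|I|}}$ such that $|\mu^I / U| = \mu$ for all $U \in \U$.

Together, the two theorems classify the eventual stability spectra of tame AECs with a monster model. In Section \ref{app-sec} we deduce the following, for $\K$ as in Theorem \ref{main}.
\begin{enumerate}
\item A regular $\delta$ is in $\uchi (\K)$ if and only if no $U \in \U$ is $\delta$-decomposable. Moreover $\lambda' (\K) < \beth_{H_1}$, a bound previously obtained under continuity of splitting (Corollary \ref{chi-cor}).
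\item If $\K$ is $\aleph_n$-tame for some $n < \omega$, then there is $\kappa$ such that the stability cardinals $\mu \ge \lambda^\ast$ are those with $\mu = \mu^{<\kappa}$ (Corollary \ref{alephn}).
\item The same holds for every $\K$ if there is no inner model with a measurable cardinal. If there is a measurable cardinal, it fails for some $\K$, and $\uchi (\K)$ can have a gap (Corollary \ref{measurable}).
\end{enumerate}
We also remove SCH from Vasey's saturation spectrum theorem (Corollary \ref{sat-cor}), and show in ZFC that splitting need not be continuous in a stable tame AEC (Remark \ref{no-cont}).

The hard direction of Theorem \ref{main} is to count the types over an arbitrary model $M$ of size $\mu$. We reduce this to a problem about Ehrenfeucht--Mostowski (EM) models. In Section \ref{inv-sec} we show that any type over a sufficiently saturated model has Morley sequences generated by an EM blueprint, and that such a sequence realizes at most $\mu$ types over $M$. A maximal sequence with pairwise distinct types over $M$ therefore spans an EM model of size at most $\mu$, and any element with a new type over $M$ fails to be generic over that model. In Section \ref{filter-sec} we show that types over EM models are controlled by filters. If the corresponding reduced powers of $\mu$ are small, the failure of genericity is witnessed by one of $\mu$ small models chosen in advance. Each such failure is an instance of dividing, and Section \ref{div-sec} bounds how often dividing can be repeated.

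\subsection{Future work}

Like Vasey's, our description is an eventual one: we do not determine the spectrum below $\lambda^\ast$. The size of $\lambda^\ast$ comes from the use of Morley's method in Theorem \ref{blueprint}.

\begin{question}
Can $\lambda^\ast$ be taken below $H_1$, or even equal to the first stability cardinal?
\end{question}

We also do not know whether ZFC proves that $\uchi (\K)$ alone determines the eventual spectrum. By our results, this is now purely a question about cardinalities of ultrapowers.

\subsection{Notes}

We assume the basic theory of AECs, as in \cite{bal}. Sections \ref{inv-sec}--\ref{main-sec} share a global hypothesis, which is restated in the main theorem. Section \ref{ex-sec} can be read independently of them.

Several ingredients adapt known ideas. Dividing, strong splitting and the tree argument of Section \ref{div-sec} go back to Shelah \cite{shfo, sh394}. Theorem \ref{weight} is a form of the convergence of Morley sequences, studied for tame AECs in \cite{bv}, and its proof counts long types as in \cite{boney}. Saturated models are obtained from it in the manner of Harnik \cite{harnik}. The filters of Section \ref{filter-sec} resemble those used to analyze functors on sets \cite{blass}, and the decomposition of ordinals in that section is in the spirit of Todor\v{c}evi\'c's walks \cite{tod}. The example uses affine copies of groups, as in \cite{hs, bs}. It was suggested by the presentation of an incomplete topological group as a quotient of a complete direct sum \cite{rd}.

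\section{Preliminaries}

\subsection{Monster model, Galois types, and stability}

Let $h (\lambda) := \beth_{(2^\lambda)^+}$, so that $H_1 = h (\LS (\K))$. An AEC \emph{has a monster model} if it has amalgamation, joint embedding and arbitrarily large models. We then work inside a model-homogeneous universal $\sea$, and write $\Aut_A (\sea)$ for the group of automorphisms fixing $A$ pointwise. Every isomorphism between $\lea$-submodels of $\sea$ extends to an automorphism. Types are Galois types, and $\gS (M)$ is the set of types of single elements over $M$.

A model is \emph{small} if it has size at most $\LS (\K)$. The class $\K$ is \emph{$\LS (\K)$-tame} if distinct types over a model differ over a small submodel. For any infinite $\sigma$, it is \emph{$\sigma$-tame} if distinct types over a model differ over a subset of size at most $\sigma$. It is \emph{stable in} $\mu \ge \LS (\K)$ if $|\gS (M)| \le \mu$ for all $M \in \K_\mu$, and \emph{stable} if there is such a $\mu$. The least one is denoted by $\lambda (\K)$.

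A type $p \in \gS (N)$ \emph{does not $\mu$-split over} $M \lea N$ if $f (p \rest N_1) = p \rest N_2$ whenever $M \lea N_\ell \lea N$ and $\|N_\ell\| \le \mu$ for $\ell = 1, 2$, and $f : N_1 \cong_M N_2$. This is preserved when $M$ is enlarged.

\begin{fact}\label{basic}
Let $\K$ be an AEC with a monster model and let $\mu \ge \LS (\K)$.
\begin{enumerate}
\item\label{basic-univ} \cite[II.1.16]{shaec} If $\K$ is stable in $\mu$, then every $M \in \K_\mu$ has an extension $N \in \K_\mu$ that is \emph{universal over $M$}: each extension of $M$ of size $\mu$ embeds into $N$ over $M$.
\item\label{basic-hom} \cite[II.1.14]{shaec} If $\mu > \LS (\K)$, $N$ is $\mu$-saturated and $M_0 \lea N$ has size less than $\mu$, then each extension of $M_0$ of size at most $\mu$ embeds into $N$ over $M_0$.
\item\label{basic-split} \cite[3.3]{sh394} If $\K$ is stable in $\mu$, $N \in \K_{\ge \mu}$ and $p \in \gS (N)$, then $p$ does not $\mu$-split over some $M \lea N$ of size $\mu$.
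\end{enumerate}
\end{fact}

\begin{fact}\label{tame}
Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model.
\begin{enumerate}
\item \cite[4.13]{vas-inf} $\lambda (\K) < H_1$.
\item\label{tame-up} \cite[6.4]{gv06}, \cite[12.10]{bal} $\K$ is stable in every infinite $\mu$ with $\mu^{\lambda (\K)} = \mu$.
\item\label{tame-op} \cite[4.13]{vas-inf}, \cite[4.5]{sh394} There is a cardinal $\theta < H_1$ for which no sequence $\seq{\bar a_k : k < \theta}$ of tuples of length $\LS (\K)$ satisfies $\gtp (\bar a_k \bar a_l / \emptyset) \neq \gtp (\bar a_{l'} \bar a_{k'} / \emptyset)$ for all $k < l < \theta$ and $k' < l' < \theta$.
\end{enumerate}
\end{fact}

\subsection{Blueprints}

By a \emph{blueprint} we mean an EM blueprint $\Phi$, proper for linear orders, with the following properties. Its vocabulary $\tau (\Phi)$ contains $\tau (\K)$ and a constant symbol. Writing $\EM^+ (I, \Phi)$ for the $\tau (\Phi)$-structure generated by the linear order $I$ and $\EM (I, \Phi)$ for its $\tau (\K)$-reduct, we have $\EM (I, \Phi) \in \K$, and $I \subseteq J$ implies $\EM (I, \Phi) \lea \EM (J, \Phi)$.

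An order embedding $u : I \to J$ induces a $\K$-embedding of $\EM (I, \Phi)$ into $\EM (J, \Phi)$. For $p \in \gS (\EM (J, \Phi))$, we write $u^\ast p \in \gS (\EM (I, \Phi))$ for the pullback of $p$ along it. Products of linear orders are ordered lexicographically.

\begin{fact}[Morley's method, see {\cite[8.18, A.3]{bal}}]\label{morley}
Let $\lambda \ge \LS (\K)$ and $N \in \K$. Let $N^+$ be an expansion of $N$ to a vocabulary of size at most $\lambda$ with a constant symbol, such that the $\tau (\K)$-reduct of every substructure of $N^+$ is a $\lea$-submodel of $N$. Let $\seq{s_i : i < h (\lambda)}$ be distinct elements of $N$. Then there is a blueprint $\Phi$ in this vocabulary such that, for each $n < \omega$, there are $i_0 < \dots < i_{n - 1}$ for which $m \mapsto s_{i_m}$ extends to an isomorphism of $\EM^+ (n, \Phi)$ onto a substructure of $N^+$.
\end{fact}

\subsection{Reduced powers}

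We allow the improper filter. A filter $D$ on $I$ \emph{fixes} an infinite cardinal $\mu$ if $|\mu^I / D| \le \mu$.

\begin{lem}\label{filters}
Let $D$ be a filter on a set $I$ of infinite cardinality $\lambda$.
\begin{enumerate}
\item\label{filters-cov} Let $\mu \ge 2^\lambda$. Suppose that $\mathcal{P} \subseteq [\mu]^{\le \lambda}$ has size at most $\mu$ and that every $\varphi : I \to \mu$ maps a member of $D$ into a member of $\mathcal{P}$. Then $D$ fixes $\mu$.
\item\label{filters-uf} Let $\mu \ge 2^{2^\lambda}$. Then $D$ fixes $\mu$ if and only if every ultrafilter extending $D$ does.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{filters-cov}), there are at most $\mu \cdot 2^\lambda = \mu$ partial functions from $I$ into members of $\mathcal{P}$.

In (\ref{filters-uf}), the left to right direction is clear. For the converse, note that there are $2^{2^\lambda} \le \mu$ ultrafilters on $I$. So some $\mathcal{F} \subseteq {}^I \mu$ of size at most $\mu$ contains a set of representatives modulo each ultrafilter extending $D$. Let $\varphi : I \to \mu$. Each ultrafilter extending $D$ contains one of the sets $\{i : \varphi (i) = \psi (i)\}$, $\psi \in \mathcal{F}$, so a finite union of these sets is in $D$. Apply (\ref{filters-cov}) to the finite unions of ranges of members of $\mathcal{F}$.
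\end{proof}

\section{Invariant types and blueprints}\label{inv-sec}

From here to the end of Section \ref{main-sec}, we assume:

\begin{hypothesis}\label{hyp}
$\K$ is a stable $\LS (\K)$-tame AEC with a monster model. With $\theta$ as in Fact \ref{tame}(\ref{tame-op}), we set
\[
\lambda := \left(2^{\theta + \lambda (\K)}\right)^+, \qquad \lambda^\ast := 2^{h (\lambda)}.
\]
\end{hypothesis}

Thus $\lambda$ is regular, $2^{\LS (\K)} < \lambda < H_1$, and $2^{2^\lambda} < \lambda^\ast < \beth_{H_1}$. By Fact \ref{tame}(\ref{tame-up}), $\K$ is stable in $\lambda$ and in $\lambda^\ast$.

\begin{lem}\label{order}
There do not exist elements $b_k$, small models $E_k$ and types $p_k \in \gS (E_k)$, for $k < \lambda$, such that $b_l$ realizes $p_k$ exactly when $k \le l$.
\end{lem}
\begin{proof}
Suppose they exist, and let $\bar e_k$ list $E_k$ in length $\LS (\K)$. Then $b$ realizes $p_k$ if and only if $\gtp (b \bar e_k / \emptyset) = \gtp (b_k \bar e_k / \emptyset)$. There are at most $2^{\LS (\K)}$ possibilities for the right hand side, so after passing to a subsequence it does not depend on $k$. Now $\gtp (b_k \bar e_l / \emptyset) \neq \gtp (b_{l'} \bar e_{k'} / \emptyset)$ whenever $k < l$ and $k' < l'$. The tuples $b_k \bar e_k$ contradict the choice of $\theta$.
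\end{proof}

\begin{defin}
Let $q$ be a function assigning to each small $E \lea \sea$ a type $q | E \in \gS (E)$. An element \emph{realizes $q$ over $M$} if it realizes $q | E$ for every small $E \lea M$. For $B \in \K_\lambda$, we call $q$ an \emph{invariant type over $B$} if:
\begin{enumerate}
\item $f (q | E) = q | f[E]$ for all small $E$ and all $f \in \Aut_B (\sea)$.
\item $q$ is realized over every model of size at most $h (\lambda)$.
\end{enumerate}
\end{defin}

By tameness, any two elements realizing $q$ over $M$ have the same type over $M$.

\begin{lem}\label{inv-exist}
Let $N$ be $h (\lambda)^+$-saturated, let $C \lea N$ have size $\lambda$, and let $p \in \gS (N)$. There are $B \in \K_\lambda$ with $C \lea B \lea N$ and an invariant type $q$ over $B$ such that the realizations of $p$ realize $q$ over $N$.
\end{lem}
\begin{proof}
By Fact \ref{basic}(\ref{basic-split}), pick $B \in \K_\lambda$ with $C \lea B \lea N$ over which $p$ does not $\lambda$-split.

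Suppose that $E \lea N$ is small, $f \in \Aut_B (\sea)$, and $f[E] \lea N$. We check that $f (p \rest E) = p \rest f[E]$. Take $N_0, N_1 \lea N$ of size $\lambda$ with $B \cup f[E] \subseteq N_0$ and $B \cup E \subseteq N_1$. By Fact \ref{basic}(\ref{basic-hom}), some $f' \in \Aut_{N_0} (\sea)$ maps $f[N_1]$ into $N$. Nonsplitting gives $f' f (p \rest N_1) = p \rest f' f[N_1]$. Restricting to $f[E]$, which $f'$ fixes, gives the desired equation.

By Fact \ref{basic}(\ref{basic-hom}) again, any model $M$ of size at most $h (\lambda)$ is mapped into $N$ by some $f \in \Aut_B (\sea)$. For $M$ small, put $q | M := f^{-1} (p \rest f[M])$. By the previous paragraph this does not depend on $f$, and invariance follows. For general $M$, if $c$ realizes $p$ then $f^{-1} (c)$ realizes $q$ over $M$.
\end{proof}

We want a blueprint that generates Morley sequences for $q$. Applying Morley's method directly to a Morley sequence only ensures that each term realizes $q$ over the \emph{finitely} generated models before it, and this is not enough when types lack finite character. We will instead express ``$a$ realizes $q$ over $M$'' by the existence of certain automorphisms, and put these in the vocabulary.

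Say that a sequence of elements is \emph{$q$-dense} if, for every small $E$, some term of it realizes $q | E$. If $q$ is invariant over $B$, this property is preserved by $\Aut_B (\sea)$.

\begin{lem}\label{dense}
Let $q$ be an invariant type and let $\|M\| \le h (\lambda)$. There is a $q$-dense sequence $\seq{b_k : k < \lambda}$ all of whose terms realize $q$ over $M$.
\end{lem}
\begin{proof}
We choose $b_k$ by induction. If $\seq{b_l : l < k}$ is $q$-dense, we finish by repeating one of its terms. Otherwise, pick a small $E_k$ such that no $b_l$ with $l < k$ realizes $q | E_k$. Let $b_k$ realize $q$ over a model containing $M$ and all $E_l$ with $l \le k$. By Lemma \ref{order}, we finish at some $k < \lambda$.
\end{proof}

\begin{thm}\label{blueprint}
Let $q$ be an invariant type over $B$. There are a blueprint $\Phi$ with $|\tau (\Phi)| = \lambda$ and $B \lea \EM (\emptyset, \Phi)$, and a unary function symbol $F_0 \in \tau (\Phi)$, with the following property. For every linear order $I$ and every $\K$-embedding $g : \EM (I + \{j\}, \Phi) \to \sea$ fixing $B$, the element $g (F_0 (j))$ realizes $q$ over $g[\EM (I, \Phi)]$.
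\end{thm}
\begin{proof}
We build an increasing continuous chain $\seq{N_i : i < h (\lambda)}$ with $N_0 = B$ and $\|N_i\| \le \lambda + |i|$. Given $N_i$, Lemma \ref{dense} provides a $q$-dense sequence $\seq{b^i_k : k < \lambda}$ of elements realizing $q$ over $N_i$. They all have the same type over $N_i$, so there are $f^i_k \in \Aut_{N_i} (\sea)$ with $f^i_k (b^i_0) = b^i_k$. Pick $s_i \notin N_i$. Let $N_{i + 1}$ contain $s_i$ and each $b^i_k$, and be closed under $f^{i'}_k$ and its inverse for all $i' \le i$ and $k < \lambda$. Let $N := \bigcup_{i < h (\lambda)} N_i$. Each $f^i_k$ restricts to an automorphism of $N$.

Expand $N$ to $N^+$ by adding:
\begin{enumerate}
\item Constants for the elements of $B$.
\item Functions that enumerate, for each nonempty finite $t \subseteq N$, a small model $M_t \lea N$. We choose $M_t$ by induction on $|t|$, so that it contains $t$ and each $M_{t'}$ with $t' \subsetneq t$, and is contained in the first $N_i$ that contains $t$.
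\item For $k < \lambda$, functions with $F_k (s_i) = b^i_k$, $G_k (s_i, z) = f^i_k (z)$ and $G_k' (s_i, z) = (f^i_k)^{-1} (z)$. When the first argument is not one of the $s_i$, these functions return that argument.
\end{enumerate}
Every substructure of $N^+$ is a directed union of models $M_t$, so its reduct is a $\lea$-submodel of $N$. Also each $N_i$ is closed under all these functions, because $s_{i'} \in N_i$ only when $i' < i$. Let $\Phi$ be given by Fact \ref{morley}.

Fix $I$, $j$ and $g$ as in the statement. In a substructure of $N^+$ generated by $s_{i_0}, \dots, s_{i_n}$ with $i_0 < \dots < i_n$, the map $G_k (s_{i_n}, \cdot)$ is a $\tau (\K)$-automorphism with inverse $G'_k (s_{i_n}, \cdot)$. It sends $F_0 (s_{i_n})$ to $F_k (s_{i_n})$, and it fixes the substructure generated by $s_{i_0}, \dots, s_{i_{n - 1}}$, since this lies in $N_{i_n}$. Taking a directed union, $G_k (j, \cdot)$ is an automorphism of $\EM (I + \{j\}, \Phi)$ that fixes $\EM (I, \Phi)$ pointwise and sends $F_0 (j)$ to $F_k (j)$. Hence the elements $g (F_k (j))$, $k < \lambda$, all have the same type over $g[\EM (I, \Phi)]$.

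On the other hand, $\EM^+ (\{j\}, \Phi)$ is isomorphic to the substructure generated by some $s_i$. Thus $\seq{g (F_k (j)) : k < \lambda}$ is the image of $\seq{b^i_k : k < \lambda}$ under a member of $\Aut_B (\sea)$, and so is $q$-dense. For each small $E \lea g[\EM (I, \Phi)]$, some $g (F_k (j))$ therefore realizes $q | E$, and then so does $g (F_0 (j))$.
\end{proof}

We call such a $\Phi$ a \emph{blueprint for $q$} and write $a_j := F_0 (j)$. A \emph{copy} of $\EM (I, \Phi)$ is a $\K$-embedding of it into $\sea$ that fixes $B$. Two copies differ by a member of $\Aut_B (\sea)$. A copy extends to a copy of $\EM (J, \Phi)$ for any $J \supseteq I$, and the union of a chain of copies is a copy.

\begin{lem}\label{extend}
Let $\Phi$ be a blueprint for $q$, let $g$ be a copy of $\EM (I, \Phi)$, and let $c$ realize $q$ over the range of $g$. Then $g$ extends to a copy of $\EM (I + \{j\}, \Phi)$ sending $a_j$ to $c$.
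\end{lem}
\begin{proof}
Take any extension $g'$. Both $g' (a_j)$ and $c$ realize $q$ over the range of $g$, so an automorphism fixing that range sends the first to the second. Compose it with $g'$.
\end{proof}

In the next result it is essential that the bound is $\mu$ and not $\mu^{\LS (\K)}$.

\begin{thm}\label{weight}
Let $\Phi$ be a blueprint for $q$, let $\gamma$ be an ordinal, and let $g$ be a copy of $\EM (\gamma, \Phi)$. If $M \in \K_\mu$ with $\mu \ge \lambda$, then $g (a_i)$ realizes $q$ over $M$ for all but at most $\mu$ many $i < \gamma$.
\end{thm}
\begin{proof}
We first prove the following, for arbitrary $\gamma$ and $g$.

\underline{Claim}: If $E$ is small, then $g (a_i)$ realizes $q | E$ for all but fewer than $\lambda$ many $i$.

\underline{Proof of Claim}: If not, restrict to a suborder so that $\gamma = \lambda$ and no $g (a_i)$ realizes $q | E$. Fix $k < \lambda$. Since $q$ is realized over every model of size $\lambda$, repeated use of Lemma \ref{extend} extends $g \rest \EM (k, \Phi)$ to a copy $g_k$ of $\EM (\lambda, \Phi)$ such that $g_k (a_l)$ realizes $q | E$ for all $l \ge k$. Take $f_k \in \Aut_B (\sea)$ with $f_k g_k = g$. Then $g (a_l)$ realizes $q | f_k[E]$ exactly when $k \le l$. This contradicts Lemma \ref{order}. $\dagger_{\text{Claim}}$

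If the theorem fails, we may similarly assume that $\gamma = \mu^+$ and that no $g (a_i)$ realizes $q$ over $M$. Let $\Lambda := \beth_{\mu^+}$. Then $\Lambda^\mu = \Lambda$, so $\K$ is stable in $\Lambda$. Fix a copy $g'$ of $\EM (\Lambda, \Phi)$ and a model $N \in \K_\Lambda$ universal over its range. List the $\lea$-submodels of $N$ of size $\mu$ as $\seq{M_\alpha : \alpha < \Lambda}$, and let
\[
Z_\alpha := \{i < \Lambda : g' (a_i) \text{ does not realize } q \text{ over } M_\alpha\}.
\]
By the Claim, $|Z_\alpha| \le 2^\mu < \Lambda$. As $\cf (\Lambda) = \mu^+$, there is an increasing $u : \mu^+ \to \Lambda$ with $u (i) \notin \bigcup_{\alpha < \beth_i} Z_\alpha$ for all $i < \mu^+$.

Pick $f \in \Aut_B (\sea)$ with $f (g (a_i)) = g' (a_{u (i)})$ for all $i < \mu^+$. After composing with an automorphism fixing the range of $g'$, we may assume that $f[M] \lea N$, say $f[M] = M_\alpha$. By invariance, $u (i) \in Z_\alpha$ for every $i$. This is false as soon as $\beth_i > \alpha$.
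\end{proof}

\section{Dividing}\label{div-sec}

To treat stability and saturation at the same time, we use a common consequence of both.

\begin{defin}
A cardinal $\nu \ge 2^\lambda$ is \emph{admissible} if every model of size $\nu$ has a $\lambda^+$-saturated extension of size $\nu$.
\end{defin}

\begin{remark}\label{adm}
Let $\nu \ge 2^\lambda$. If $\K$ is stable in $\nu$, then $\nu$ is admissible: take the union of a chain of $\lambda^+$ universal extensions. If $\K$ has a saturated model of size $\nu$, then every model of size $\nu$ embeds into it by Fact \ref{basic}(\ref{basic-hom}), so again $\nu$ is admissible.
\end{remark}

The following variant of Shelah's dividing \cite[4.8]{sh394} is convenient here.

\begin{defin}
Let $C \lea C'$ be in $\K_\lambda$. A type $p \in \gS (C')$ \emph{divides over $C$} if for every cardinal $\nu$ there are $f_\alpha \in \Aut_C (\sea)$, $\alpha < \nu$, such that no element realizes $f_\alpha (p)$ for more than $\lambda$ many $\alpha$.

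For an infinite cardinal $\sigma \le \lambda$, a \emph{dividing chain of length $\sigma$} consists of an increasing continuous chain $\seq{C_i : i \le \sigma}$ in $\K_\lambda$ and a type $p \in \gS (C_\sigma)$ such that $p \rest C_{i + 1}$ divides over $C_i$ for all $i < \sigma$.
\end{defin}

\begin{lem}\label{tree}
If there is a dividing chain of length $\sigma$, then $\nu^\sigma = \nu$ for every admissible $\nu$.
\end{lem}
\begin{proof}
Suppose that $\nu^\sigma > \nu$. Shortening the chain, we may assume that $\nu^{<\sigma} = \nu$. Let $\seq{f_{i, \alpha} : \alpha < \nu}$ witness that $p \rest C_{i + 1}$ divides over $C_i$. Define automorphisms $f_\eta$ for $\eta \in {}^{\le \sigma} \nu$, so that $f_\eta$ and $f_{\eta \rest i}$ agree on $C_i$, as follows. Let $f_{\seq{}}$ be the identity. For $\eta$ of length $i$, let $f_{\eta^\frown \alpha} := f_\eta f_{i, \alpha}$. For $\eta$ of limit length $\delta$, let $f_\eta$ extend $\bigcup_{i < \delta} f_{\eta \rest i} \rest C_i$.

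The union of the models $f_\eta[C_i]$, for $i < \sigma$ and $\eta \in {}^i \nu$, has size at most $\nu$. So it lies in a $\lambda^+$-saturated $N \in \K_\nu$. For $\eta \in {}^\sigma \nu$, continuity gives $f_\eta[C_\sigma] \lea N$, and hence $f_\eta (p)$ is realized in $N$.

Fix $d \in N$. If $d$ realizes $f_\eta (p)$, then $f_{\eta \rest i}^{-1} (d)$ realizes $f_{i, \eta (i)} (p \rest C_{i + 1})$. Given $\eta \rest i$, this leaves at most $\lambda$ choices for $\eta (i)$. Thus $d$ realizes $f_\eta (p)$ for at most $\lambda^\sigma \le \nu$ many $\eta$. Therefore $\nu^\sigma \le \nu$, a contradiction.
\end{proof}

The cardinal $\beth_\lambda (\lambda)$ has cofinality $\lambda$ and is a stability cardinal by Fact \ref{tame}(\ref{tame-up}). So there is no dividing chain of length $\lambda$, and we can define:

\begin{defin}
Let $\kappa_0 \le \lambda$ be the least infinite cardinal that is not the length of a dividing chain.
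\end{defin}

Our instances of dividing will come from EM models. Say that order embeddings $u_0, u_1 : S \to J$ are \emph{similar over} $P \subseteq J$ if, for all $s \in S$ and $t \in P$, the elements $u_0 (s)$ and $u_1 (s)$ stand in the same relation ($<$, $=$ or $>$) to $t$.

\begin{lem}\label{support}
Let $\Psi$ be a blueprint with $|\tau (\Psi)| \le \lambda$ and let $r \in \gS (\EM (J, \Psi))$. There is $P \subseteq J$ with $|P| \le \lambda$ such that $u_0^\ast r = u_1^\ast r$ whenever $|S| \le \lambda$ and $u_0, u_1 : S \to J$ are similar over $P$.
\end{lem}
\begin{proof}
If $|J| \le \lambda$, take $P = J$. Otherwise, Fact \ref{basic}(\ref{basic-split}) gives $P$ of size $\lambda$ such that $r$ does not $\lambda$-split over $\EM (P, \Psi)$. Similarity says that $u_1 u_0^{-1}$ and the identity on $P$ combine to an order isomorphism from $P \cup u_0[S]$ onto $P \cup u_1[S]$. Apply nonsplitting to the induced isomorphism of models.
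\end{proof}

\begin{lem}\label{strong}
Let $\Psi$ be a blueprint with $|\tau (\Psi)| \le \lambda$ and let $|J| \le \lambda$. Suppose that $C \in \K_\lambda$ and $C \lea \EM (\emptyset, \Psi) \lea \EM (J, \Psi) \lea \sea$. Let $p \in \gS (\EM (J, \Psi))$. If $u_0^\ast p \neq u_1^\ast p$ for some order embeddings $u_0, u_1 : S \to J$, then $p$ divides over $C$.
\end{lem}
\begin{proof}
Given $\nu$, identify $J$ with $\{0\} \times J$ and place $\EM (\nu \times J, \Psi)$ inside $\sea$ over $\EM (J, \Psi)$. Let $f_\alpha \in \Aut_C (\sea)$ extend the map induced by $(0, t) \mapsto (\alpha, t)$. Given an element $d$, apply Lemma \ref{support} to its type over $\EM (\nu \times J, \Psi)$ to get $P$. For all but at most $\lambda$ many $\alpha$, the convex set $\{\alpha\} \times J$ misses $P$. For these $\alpha$, the two maps $s \mapsto (\alpha, u_\ell (s))$ are similar over $P$, so $d$ does not realize $f_\alpha (p)$.
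\end{proof}

\section{Types over Ehrenfeucht--Mostowski models}\label{filter-sec}

Finite sequences are given the Kleene--Brouwer order: $z < z'$ if $z$ properly extends $z'$, or if $z$ has the smaller entry at the first place where they differ. Let $\T := {}^{<\omega} \lambda$ with this order. Note that $\T + \T$ embeds into $\T$, using the sequences that begin with $0$ and those that begin with $1$.

For a linear order $L$, let $\T[L]$ be the set of sequences
\[
\seq{l_0, \xi_0, l_1, \xi_1, \dots, \xi_{n - 1}, l_n} \qquad (n < \omega,\ l_m \in L,\ \xi_m < \lambda),
\]
again with the Kleene--Brouwer order. Each function $f : \T \to L$ gives an order embedding $e_f : \T \to \T[L]$: for $\eta$ of length $n$,
\[
e_f (\eta) := \seq{f (\eta \rest 0), \eta (0), f (\eta \rest 1), \dots, \eta (n - 1), f (\eta)}.
\]
Informally, $f$ chooses at each node one of $L$ possible positions for the subtree rooted there.

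\begin{defin}\label{filter-def}
Let $\Psi$ be a blueprint with $|\tau (\Psi)| \le \lambda$ and let $p \in \gS (\EM (\T[2], \Psi))$. Let $D_p$ be the set of $Z \subseteq \T$ such that $e_f^\ast p = e_{f'}^\ast p$ for all $f, f' : \T \to 2$ that agree on $Z$.

Let $\D (\K)$ consist of all these $D_p$, together with the principal filters on $\T$ generated by a set of size less than $\kappa_0$. Let $\U (\K)$ be the set of ultrafilters on $\T$ that extend a member of $\D (\K)$.
\end{defin}

Each $D_p$ is a filter. Indeed, if $f$ and $f'$ agree on $Z \cap Z'$, then some $f''$ agrees with $f$ on $Z$ and with $f'$ on $Z'$.

\begin{lem}\label{sound}
Every $D \in \D (\K)$ fixes every admissible $\nu$.
\end{lem}
\begin{proof}
For the principal filters in Definition \ref{filter-def}, this is Lemma \ref{tree}. So let $D = D_p$, with $p \in \gS (\EM (\T[2], \Psi))$. Let $N \in \K_\nu$ be a $\lambda^+$-saturated extension of $M := \EM (\T[\nu \times 2], \Psi)$. For $d \in N$, choose $P_d \subseteq \nu$ of size at most $\lambda$ such that $\T[P_d \times 2]$ contains a set given by Lemma \ref{support} for $r_d := \gtp (d / M)$.

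Let $\varphi : \T \to \nu$. Define an order embedding $j : \T[2] \to \T[\nu \times 2]$ by replacing each entry $l_m$ with $(\varphi (\seq{\xi_0, \dots, \xi_{m - 1}}), l_m)$. By saturation, there is $d \in N$ with $j^\ast r_d = p$. By Lemma \ref{filters}(\ref{filters-cov}), it suffices to show that $Z := \varphi^{-1}[P_d]$ is in $D_p$.

Let $f, f' : \T \to 2$ agree on $Z$, and let $\eta \in \T$. If $\eta$ and all its initial segments are in $Z$, then $j e_f (\eta) = j e_{f'} (\eta)$. Otherwise, let $m$ be least with $\eta \rest m \notin Z$. The sequences $j e_f (\eta)$ and $j e_{f'} (\eta)$ agree before the entry $l_m$, and in both of them that entry has first coordinate $\varphi (\eta \rest m) \notin P_d$. So they lie in the same cut of $\T[P_d \times 2]$. We have shown that $j e_f$ and $j e_{f'}$ are similar over $\T[P_d \times 2]$. Hence $e_f^\ast p = (j e_f)^\ast r_d = (j e_{f'})^\ast r_d = e_{f'}^\ast p$.
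\end{proof}

The next result says that if these filters fix $\mu$, then any set of at most $\lambda$ indices can be moved into one of $\mu$ positions chosen in advance, without a given type noticing.

\begin{thm}\label{move}
Let $\mu \ge 2^{2^\lambda}$ be fixed by every member of $\D (\K)$, and let $\gamma < \mu^+$. There are a linear order $J \supseteq \gamma$ and a set $\mathcal{E}$ of at most $\mu$ order embeddings of $\T$ into $J$ with the following property.

Let $\Psi$ be a blueprint with $|\tau (\Psi)| \le \lambda$, let $r \in \gS (\EM (J, \Psi))$, and let $A \subseteq \gamma$ have size at most $\lambda$. Then there are an order embedding $e : \T \to J$ with $A \subseteq e[\T]$ and an $e' \in \mathcal{E}$ such that $e^\ast r = (e')^\ast r$.
\end{thm}
\begin{proof}
\underline{Step 1: the choice of $J$ and $\mathcal{E}$}. Let $R := \T[2] + \{\ast\} + \T[2]$ and $J := (\gamma + 1) \times R$. We identify $t \le \gamma$ with $(t, \ast)$.

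For each pair $\alpha \le \delta \le \gamma$, fix a nondecreasing continuous sequence $\seq{\zeta_\xi (\alpha, \delta) : \xi \le \lambda}$ with first term $\alpha$ and last term $\delta$, as follows. If $\alpha < \delta$ and $\delta$ is a limit ordinal of cofinality at most $\lambda$, the first $\cf (\delta)$ terms are strictly increasing and cofinal in $\delta$, and the remaining ones equal $\delta$. Otherwise, all terms after the first equal $\delta$.

Let $W$ be the set of finite sequences of such pairs, so $|W| \le \mu$. As $|\D (\K)| \le 2^{2^\lambda}$, some $\mathcal{F} \subseteq {}^{\T} W$ of size at most $\mu$ contains a set of representatives modulo each $D \in \D (\K)$. For $\psi \in \mathcal{F}$, let $S_\psi$ consist of $0$ and all $\zeta_\xi (\alpha, \delta)$, where $\xi \le \lambda$ and $(\alpha, \delta)$ occurs in a value of $\psi$. Then $|S_\psi| \le \lambda$. Let $\mathcal{E}$ be the set of order embeddings of $\T$ into one of the sets $S_\psi \times R$. We have $|\mathcal{E}| \le \mu \cdot 2^\lambda = \mu$.

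\underline{Step 2: arranging $A$ along the tree}. Let $\Psi$, $r$ and $A$ be given. Define $\alpha_\eta \le \delta_\eta$ for $\eta \in \T$ by induction on the length. Put $\alpha_{\seq{}} := 0$ and $\delta_{\seq{}} := \gamma$. Writing $\zeta_\xi$ for $\zeta_\xi (\alpha_\eta, \delta_\eta)$, put
\[
\alpha_{\eta^\frown \xi} := \zeta_\xi, \qquad \delta_{\eta^\frown \xi} := \sup \bigl(\{\zeta_\xi\} \cup (A \cap [\zeta_\xi, \zeta_{\xi + 1}))\bigr).
\]
For $\xi < \xi' < \lambda$ we then have
\begin{equation}\label{nested}
\alpha_\eta \le \alpha_{\eta^\frown \xi} \le \delta_{\eta^\frown \xi} \le \alpha_{\eta^\frown \xi'} \le \delta_{\eta^\frown \xi'} \le \delta_\eta.
\end{equation}

Each $t \in A$ is of the form $\delta_\eta$. To see this, choose $\eta$ with $\alpha_\eta \le t \le \delta_\eta$ and $\delta_\eta$ least, and suppose that $t < \delta_\eta$. By continuity, $\zeta_\xi \le t < \zeta_{\xi + 1}$ for some $\xi < \lambda$, so $\alpha_{\eta^\frown \xi} \le t \le \delta_{\eta^\frown \xi}$. If $\delta_\eta$ is a limit of cofinality at most $\lambda$, then $\delta_{\eta^\frown \xi} \le \zeta_{\xi + 1} < \delta_\eta$. If not, then $\delta_{\eta^\frown \xi} < \delta_\eta$ because it is the supremum of at most $\lambda$ ordinals below $\delta_\eta$. Either way, minimality is contradicted. Fix $\eta_t$ with $\delta_{\eta_t} = t$.

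\underline{Step 3: an embedding of $\T[2]$}. Define $\pi : \T[2] \to \gamma + 1$ as follows. Let $z = \seq{l_0, \xi_0, \dots, \xi_{n - 1}, l_n}$ and $\eta = \seq{\xi_0, \dots, \xi_{n - 1}}$. If every $l_m$ is $1$, put $\pi (z) := \delta_\eta$. Otherwise put $\pi (z) := \alpha_{\eta \rest m}$, where $m$ is least with $l_m = 0$. By (\ref{nested}), if $l_0 = \dots = l_{m - 1} = 1$ then $\pi (z) \in [\alpha_{\eta \rest m}, \delta_{\eta \rest m}]$.

We check that $z < z'$ implies $\pi (z) \le \pi (z')$. If the common initial segment of $z$ and $z'$ has an entry $l_m = 0$, then $\pi (z) = \pi (z')$. Otherwise there are three cases.
\begin{itemize}
\item If $z$ extends $z'$, and $z'$ ends with $l_m$, then $\pi (z) \le \delta_{\eta \rest m} = \pi (z')$.
\item If they first differ at $l_m$, then $\pi (z) = \alpha_{\eta \rest m} \le \pi (z')$.
\item If they first differ at $\xi_m < \xi_m'$, then $\pi (z) \le \delta_{(\eta \rest m)^\frown \xi_m} \le \alpha_{(\eta \rest m)^\frown \xi'_m} \le \pi (z')$.
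\end{itemize}

Let $\mathbf{1} : \T \to 2$ be constantly $1$. For $t \in A$ we have $\pi (e_{\mathbf{1}} (\eta_t)) = t$. By the choice of $R$, each fiber $\pi^{-1}\{t\}$ embeds into $\{t\} \times R$, and for $t \in A$ we can arrange that $e_{\mathbf{1}} (\eta_t)$ goes to $(t, \ast)$. Together these maps form an order embedding $j : \T[2] \to J$. The range of $e := j e_{\mathbf{1}}$ contains $A$.

\underline{Step 4: moving into $\mathcal{E}$}. Let $p := j^\ast r$. For $\eta \in \T$ of length $n$, let $\varphi (\eta) := \seq{(\alpha_{\eta \rest m}, \delta_{\eta \rest m}) : m \le n} \in W$. Choose $\psi \in \mathcal{F}$ that agrees with $\varphi$ on a set $Z \in D_p$. Let $Z'$ be the closure of $Z$ under initial segments, and let $f : \T \to 2$ be its characteristic function. Put $e' := j e_f$. As $f$ and $\mathbf{1}$ agree on $Z$,
\[
(e')^\ast r = e_f^\ast p = e_{\mathbf{1}}^\ast p = e^\ast r.
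\]

For $\eta \in Z'$, the pair $(\alpha_\eta, \delta_\eta)$ occurs in a value of $\psi$, so $\delta_\eta$ and all $\alpha_{\eta^\frown \xi}$ are in $S_\psi$. Every value of $\pi e_f$ is one of these ordinals or is $\alpha_{\seq{}} = 0$. Thus $e'$ maps into $S_\psi \times R$, and $e' \in \mathcal{E}$.
\end{proof}

\section{The stability and saturation spectra}\label{main-sec}

We can now prove the main result. Since $|\T| = \lambda$, the members of $\U (\K)$ may be regarded as ultrafilters on $\lambda$.

\begin{thm}\label{main}
Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model, and let $\lambda < H_1$ and $\lambda^\ast < \beth_{H_1}$ be as in Hypothesis \ref{hyp}. For every $\mu \ge \lambda^\ast$, the following are equivalent:
\begin{enumerate}
\item\label{m-stable} $\K$ is stable in $\mu$.
\item\label{m-sat} $\K$ has a saturated model of cardinality $\mu$.
\item\label{m-adm} Every model of size $\mu$ has a $\lambda^+$-saturated extension of size $\mu$.
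\item\label{m-filter} Every $D \in \D (\K)$ fixes $\mu$.
\item\label{m-uf} Every $U \in \U (\K)$ fixes $\mu$.
\end{enumerate}
\end{thm}

Types will be counted by iterating the following lemma.

\begin{lem}\label{step}
Let $\mu \ge \lambda^\ast$ be fixed by every member of $\D (\K)$, and let $M \in \K_\mu$. For each $C \in \K_\lambda$ there are a set $X (C) \subseteq \gS (M)$ and a set $\mathcal{S} (C)$ of extensions of $C$ in $\K_\lambda$, both of size at most $\mu$, such that every element $c$ satisfies one of the following:
\begin{enumerate}
\item $\gtp (c / M) \in X (C)$.
\item $\gtp (c / C')$ divides over $C$ for some $C' \in \mathcal{S} (C)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\K$ is stable in $\lambda^\ast \ge h (\lambda)^+$, there is an $h (\lambda)^+$-saturated $N \in \K_{\lambda^\ast}$ extending $C$, and $|\gS (N)| \le \mu$. It is therefore enough to fix $p \in \gS (N)$ and find sets $X$ and $\mathcal{S}$ that work for the realizations of $p$.

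Let $B$ and $q$ be given by Lemma \ref{inv-exist}, and let $\Phi$ be a blueprint for $q$. Start with a copy of $\EM (\T, \Phi)$ whose range is inside $N$. We extend it to copies $g$ of $\EM (\T + \gamma, \Phi)$ by induction on $\gamma$, taking unions at limits. At stage $\gamma$, suppose that some $c$ realizes $q$ over the range of $g$ and that $\gtp (c / M) \neq \gtp (g (a_i) / M)$ for all $i < \gamma$. Then use Lemma \ref{extend} to send $a_\gamma$ to $c$. If there is no such $c$, stop.

The elements $g (a_i)$ chosen in this way have distinct types over $M$, so at most one of them realizes $q$ over $M$. By Theorem \ref{weight}, we stop at some $\gamma < \mu^+$. Put
\[
X := \{\gtp (g (a_i) / M) : i < \gamma\}.
\]

Take $J$ and $\mathcal{E}$ from Theorem \ref{move}. Extend $g$ to a copy of $\EM (\T + J, \Phi)$, and identify this model with its image. For an order embedding $e : \T \to J$, let $C_e := \EM (\T + e[\T], \Phi)$. Then $C \lea B \lea C_e \in \K_\lambda$. Put $\mathcal{S} := \{C_e : e \in \mathcal{E}\}$.

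Let $c$ realize $p$, and assume that $\gtp (c / M) \notin X$. Since the construction stopped, $c$ does not realize $q$ over $\EM (\T + \gamma, \Phi)$. A small submodel witnesses this, so for some $A \subseteq \gamma$ of size at most $\lambda$, the element $c$ does not realize $q$ over $\EM (\T + A, \Phi)$.

Naming the elements of $\T$ by constants gives a blueprint $\Psi$ with $|\tau (\Psi)| = \lambda$ and $\EM (I, \Psi) = \EM (\T + I, \Phi)$ for all $I$. Apply Theorem \ref{move} to $\Psi$, $r := \gtp (c / \EM (J, \Psi))$ and $A$, to get $e$ and $e' \in \mathcal{E}$. The equation $e^\ast r = (e')^\ast r$ yields an automorphism that fixes $B$ and $c$ and maps $C_e$ onto $C_{e'}$. As $A \subseteq e[\T]$, the element $c$ does not realize $q$ over $C_e$. By invariance, it does not realize $q$ over $C_{e'}$.

Let $S := \T + e'[\T]$. Let $u_1$ be the identity on $S$, and let $u_0$ embed $S$ into its initial segment $\T$. Then $c$ realizes $q$ over $\EM (u_0[S], \Phi)$, because this model lies inside $N$, but not over $\EM (u_1[S], \Phi) = C_{e'}$. By invariance, $u_0^\ast \gtp (c / C_{e'}) \neq u_1^\ast \gtp (c / C_{e'})$. By Lemma \ref{strong}, $\gtp (c / C_{e'})$ divides over $C$.
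\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (\ref{m-sat}) implies (\ref{m-adm}) is Remark \ref{adm}, and that (\ref{m-adm}) implies (\ref{m-filter}) is Lemma \ref{sound}. By Lemma \ref{filters}(\ref{filters-uf}), (\ref{m-filter}) and (\ref{m-uf}) are equivalent.

Assume (\ref{m-filter}). We prove (\ref{m-stable}). The principal filters in $\D (\K)$ give $\mu^{<\kappa_0} = \mu$. Let $M \in \K_\mu$, fix $C_0 \in \K_\lambda$, and choose sets $X (C)$ and $\mathcal{S} (C)$ as in Lemma \ref{step}. Consider the increasing continuous chains $\seq{C_i : i \le \alpha}$, $\alpha < \kappa_0$, that start with $C_0$ and satisfy $C_{i + 1} \in \mathcal{S} (C_i)$ for all $i < \alpha$. Their members have size $\lambda$, and there are at most $\mu^{<\kappa_0} = \mu$ such chains. So the union $X$ of the corresponding sets $X (C_\alpha)$ has size at most $\mu$.

Suppose that $\gtp (c / M) \notin X$ for some $c$. Then each of these chains can be continued by some $C_{\alpha + 1} \in \mathcal{S} (C_\alpha)$ such that $\gtp (c / C_{\alpha + 1})$ divides over $C_\alpha$. Doing this $\kappa_0$ times produces a dividing chain of length $\kappa_0$, which is impossible. Hence $\gS (M) = X$.

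Finally, assume (\ref{m-stable}). We prove (\ref{m-sat}). Let $N$ be the union of an increasing chain $\seq{N_i : i < h (\lambda)^+}$ in $\K_\mu$, with each $N_{i + 1}$ universal over $N_i$. Then $N \in \K_\mu$ is $h (\lambda)^+$-saturated. To see that it is saturated, let $M \lea N$ with $\lambda \le \|M\| < \mu$, and let $p_0 \in \gS (M)$. Extend $p_0$ to $p \in \gS (N)$. Take $B$ and $q$ from Lemma \ref{inv-exist}, and a blueprint $\Phi$ for $q$. Since $B \lea N_i$ for some $i$, there is a copy $g$ of $\EM (\mu, \Phi)$ with range inside $N_{i + 1}$. By Theorem \ref{weight}, some $g (a_j)$ realizes $q$ over $M$. This element of $N$ realizes $p_0$.
\end{proof}

\section{Realizing a prescribed spectrum}\label{ex-sec}

We prove the converse of Theorem \ref{main}. The construction works equally well for filters.

\begin{thm}\label{converse}
Let $\D$ be a set of filters on an infinite set $I$, and let $\lambda_0 := 2^{2^{|I|}}$. There is an $|I|$-tame AEC $\K^{\D}$ with a monster model and $\LS (\K^{\D}) = \lambda_0$ which is stable in $\mu \ge \lambda_0$ if and only if every $D \in \D$ fixes $\mu$.
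\end{thm}

A model will consist of a vector space $V$ together with names for some elements of $V^I / D$. The difficulty is to code such an element in a finitary vocabulary without adding any point that determines a representative in $V^I$, as there would then be $|V|^{|I|}$ types.

\subsection{The class}

Vector spaces are over the field with two elements. For $D \in \D$, let $D^\ast$ be the dual ideal. Let $\Sigma$ be the set of all functions from $\mathcal{P} (I)$ to $I$, and let $s_i \in \Sigma$ be the constant function with value $i$.

A \emph{presentation} consists of a vector space $V$, a set $X$, and for each $x \in X$ a filter $D_x \in \D$ and a function $f_x : I \to V$. It presents the following structure. The universe is the disjoint union of $V$, $X$, and the set of triples $(x, s, y)$, where $x \in X$, $s \in \Sigma$, and $y : D_x^\ast \to V$ has finite support. There are predicates for $V$, for each set $\{x \in X : D_x = D\}$, and for each set of triples with a given middle coordinate. There are also relation symbols for the graphs of the following partial functions:
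\begin{enumerate}
\item Addition on $V$, and the projection $(x, s, y) \mapsto x$.
\item For $Z \subseteq I$, the function $d_Z ((x, s, y), (x, s', y')) := y (Z) - y' (Z)$, defined when $Z \in D_x^\ast$ and $s (Z) = s' (Z)$.
\item For $i \in I$, the function $t_i (x, s_i, y) := f_x (i) + \sum_{Z \ni i} y (Z)$.
\end{enumerate}
Let $\K^{\D}$ be the class of structures isomorphic to one of these, ordered by substructure. A presentation of a member of $\K^{\D}$ is understood to come with such an isomorphism.

Let $\Gamma_D (V)$ be the group of functions $w : D^\ast \times I \to V$ such that $w (Z, \cdot)$ is identically zero for all but finitely many $Z$. For $w \in \Gamma_D (V)$, put
\[
w_s (Z) := w (Z, s (Z)), \qquad \partial w (i) := \sum_{Z \ni i} w (Z, i).
\]
The functions $\partial w$ are exactly the functions $I \to V$ that vanish on a member of $D$. Indeed, $\partial w$ is supported on a finite union of members of $D^\ast$. Conversely, a function supported on $Z \in D^\ast$ is $\partial w$ for a $w$ with only $w (Z, \cdot)$ nonzero.

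\begin{lem}\label{emb}
The embeddings between the structures presented by $(V, X, \seq{D_x, f_x})$ and by $(V', X', \seq{D'_x, f'_x})$ are exactly the maps obtained as follows. Take a linear injection $g : V \to V'$, an injection $x \mapsto x'$ of $X$ into $X'$ with $D'_{x'} = D_x$, and for each $x$ some $w^x \in \Gamma_{D_x} (V')$ with
\[
g \circ f_x = f'_{x'} + \partial w^x.
\]
Then send $(x, s, y)$ to $(x', s, g \circ y + w^x_s)$.
\end{lem}
\begin{proof}
Substituting in the definitions of $d_Z$ and $t_i$ shows that these maps are embeddings. Conversely, an embedding induces $g$ and $x \mapsto x'$. Fix $x$, and let $(x', s, y_s)$ be the image of $(x, s, 0)$. Since the functions $d_Z$ are preserved, the image of $(x, s, y)$ is $(x', s, g \circ y + y_s)$, and $y_s (Z) = y_{s'} (Z)$ whenever $s (Z) = s' (Z)$. So $y_s (Z) = w (Z, s (Z))$ for some function $w : D_x^\ast \times I \to V'$.

Choose $s \in \Sigma$ such that $w (Z, s (Z)) \neq 0$ whenever $w (Z, \cdot)$ is not identically zero. As $y_s$ has finite support, $w \in \Gamma_{D_x} (V')$. Finally, preservation of $t_i$ at $(x, s_i, 0)$ says that $g (f_x (i)) = f'_{x'} (i) + \partial w (i)$.
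\end{proof}

In particular, we may \emph{shift} a presentation at $x$ by $w \in \Gamma_{D_x} (V)$: replace $f_x$ by $f_x + \partial w$, and rename $(x, s, y)$ as $(x, s, y - w_s)$. The result presents the same structure. If $M \subseteq N$ are in $\K^{\D}$, apply Lemma \ref{emb} to the inclusion and shift the presentation of $N$ by the $w^x$. This shows that \emph{every presentation of $M$ extends to a presentation of $N$}.

It follows that $\K^{\D}$ is closed under unions of chains, since presentations can be extended along a chain. Coherence and smoothness are immediate for the substructure relation. The vocabulary has size $\lambda_0$, and any subset $A$ of a model lies in the structure given by a subpresentation of size at most $|A| + \lambda_0$. Thus $\K^{\D}$ is an AEC with $\LS (\K^{\D}) = \lambda_0$.

To amalgamate two extensions of $M$, extend one presentation of $M$ to both, amalgamate the vector spaces, and take the disjoint union of the sets $X$ over $X^M$. The structure with $V = 0$ and $X = \emptyset$ embeds in every model, and there are arbitrarily large models. So $\K^{\D}$ has a monster model.

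\subsection{Galois types}

Fix $M$ and a presentation of it. Let $a \in N$, where $N$ extends $M$, and extend the presentation to $N$. We define a tuple of vectors $\bar v (a)$:
\begin{itemize}
\item If $a \in V^N$, it is $\seq{a}$.
\item If $x \in X^M$, it is empty for $a = x$, and it is $y$ for $a = (x, s, y)$.
\item If $x \in X^N \setminus X^M$, it is $f_x$ for $a = x$, and it is $(f_x, y)$ for $a = (x, s, y)$.
\end{itemize}
The \emph{kind} of $a$ records which case holds, together with $D_x$ and $s$ when they are defined, and with $x$ itself when $x \in X^M$.

\begin{lem}\label{kind}
Let $a_1$ and $a_2$ have the same kind. Suppose that $\bar v (a_1)$ and $\bar v (a_2)$, computed in possibly different extensions of the presentation of $M$, satisfy the same linear equations with constants from $V^M$. Then $\gtp (a_1 / M) = \gtp (a_2 / M)$.
\end{lem}
\begin{proof}
For $\ell = 1, 2$, take the subpresentation consisting of the span of $V^M$ and $\bar v (a_\ell)$, the set $X^M$, and the $x$ associated with $a_\ell$, if any. The two are isomorphic over the presentation of $M$. This gives an isomorphism of models that fixes $M$ and sends $a_1$ to $a_2$.
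\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
\underline{Stability}. Suppose that every $D \in \D$ fixes $\mu \ge \lambda_0$, and let $\|M\| = \mu$. For each $D$, fix at most $\mu$ representatives for $(V^M)^I / D$. Given $a \in N$ as above, write $V^N = V^M \oplus V'$. If $a$ is associated with some $x \notin X^M$, shift at $x$ so that the $V^M$-component of $f_x$ is one of the representatives.

There are now at most $\mu$ possibilities for the kind of $a$, and at most $\mu$ for the $V^M$-component of $\bar v (a)$, as $y$ has finite support. There are at most $\lambda_0$ possibilities for the set of linear relations satisfied by its $V'$-component. By Lemma \ref{kind}, these data determine $\gtp (a / M)$. Thus $|\gS (M)| \le \mu$.

\underline{Instability}. Suppose that $D \in \D$ does not fix $\mu \ge \lambda_0$. Let $M$ be presented by a space $V$ of size $\mu$ and $X = \emptyset$. Extend it by adding, for each $f : I \to V$, an element $x_f$ with filter $D$ and function $f$. By Lemma \ref{emb}, if $x_f$ and $x_{f'}$ have the same type over $M$, then $f$ and $f'$ are equal modulo $D$. So $|\gS (M)| > \mu$.

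\underline{Tameness}. Suppose that $a_1, a_2 \in N$ have the same type over every subset of $M$ of size at most $|I|$. Then they have the same kind. Let $V_0$ be the intersection of $V^M$ with the span of $\bar v (a_1)$ and $\bar v (a_2)$, so $|V_0| \le |I|$. Let $g$ be an automorphism that fixes $V_0$ and sends $a_1$ to $a_2$. If $a_\ell = (x, s, y_\ell)$ with $x \in X^M$, we also require $g$ to fix $(x, s, 0)$. Enlarging $N$ and its presentation, we may assume that $g$ restricts to an automorphism of $N$, and that $V^N / V^M$ has dimension greater than $|I|$.

First suppose that the $a_\ell$ are vectors, or are associated with an element of $X^M$. Then $g$ sends $\bar v (a_1)$ to $\bar v (a_2)$; for triples, this is because $y_\ell (Z) = d_Z (a_\ell, (x, s, 0))$. The span of either tuple meets $V^M$ inside $V_0$, so the two tuples satisfy the same equations over $V^M$. Lemma \ref{kind} applies.

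Now suppose that $a_\ell$ is associated with $x_\ell \notin X^M$. We treat the case $a_\ell = (x_\ell, s, y_\ell)$; for $a_\ell = x_\ell$, omit the second coordinates. By Lemma \ref{emb}, there is $w \in \Gamma_{D_{x_2}} (V^N)$ with
\[
g (\bar v (a_1)) = (f_{x_2} + \partial w,\ y_2 - w_s).
\]
Let $V_2$ be spanned by $V_0$ and $\bar v (a_2)$, and let $V_3$ be spanned by $V_2$ and the values of $w$. Then $V_2 \cap V^M = V_0$ and $|V_3| \le |I|$. So there is a linear injection $k : V_3 \to V^N$ that fixes $V_2$ and satisfies $k[V_3] \cap V^M = V_0$. We get
\[
k g (\bar v (a_1)) = (f_{x_2} + \partial (k \circ w),\ y_2 - (k \circ w)_s).
\]
The right hand side is $\bar v (a_2)$ as computed after shifting at $x_2$ by $k \circ w$. Its span and that of $\bar v (a_1)$ both meet $V^M$ inside $V_0$, and $k g$ is a linear injection fixing $V_0$. So the two tuples satisfy the same equations over $V^M$, and Lemma \ref{kind} applies again.
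\end{proof}

\begin{remark}\label{no-cont}
Let $U$ be a nonprincipal ultrafilter on $\omega$. Then $\K^{\{U\}}$ is stable and $\aleph_0$-tame, but splitting does not have the weak continuity property of \cite[11.1]{vas18}.

Indeed, let $M$ be the union of a chain $\seq{M_n : n < \omega}$ of universal extensions of size $\lambda_0$. Add new elements $x$ and $x'$, where $f_x (n) \in V^{M_{n + 1}} \setminus V^{M_n}$ and the values of $f_{x'}$ are independent over $V^M$. Shifting the first $n$ values of $f_x$ to those of $f_{x'}$ and using Lemma \ref{kind}, we see that $x$ and $x'$ have the same type over $M_n$. By Lemma \ref{emb}, their types over $M$ differ. By Lemma \ref{kind}, $\gtp (x' / M)$ does not $\lambda_0$-split over $M_0$. So weak uniqueness \cite[3.4]{vas18} implies that $\gtp (x / M)$ does $\lambda_0$-split over $M_0$, although none of the types $\gtp (x / M_n)$ does.
\end{remark}

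\section{Applications}\label{app-sec}

\subsection{Saturated models}

The following was proved under SCH in \cite[5.8]{vas18}. Stability is not assumed.

\begin{cor}\label{sat-cor}
Let $\K$ be an $\LS (\K)$-tame AEC with a monster model. There is $\lambda^\ast < \beth_{H_1}$ such that, for all $\mu \ge \lambda^\ast$, $\K$ has a saturated model of cardinality $\mu$ if and only if $\mu = \mu^{<\mu}$ or $\K$ is stable in $\mu$.
\end{cor}
\begin{proof}
There is a saturated model in each $\mu = \mu^{<\mu} > \LS (\K)$ \cite[5.1]{vas18}. If $\K$ is unstable, there is none in any other $\mu > \LS (\K)$ \cite[5.7]{vas18}. If $\K$ is stable, apply Theorem \ref{main}.
\end{proof}

\subsection{Locality cardinals}

We recall Vasey's invariants. For a stability cardinal $\mu$, let $\ukappa (\K_\mu)$ be the class of regular $\delta$ such that, for every chain $\seq{M_i : i < \delta}$ of universal extensions in $\K_\mu$ with union in $\K_\mu$, each type over the union does not $\mu$-split over some $M_i$. Then $\uchi (\K)$ is the union of these classes, and $\lambda' (\K)$ is the least stability cardinal $\mu$ with $\ukappa (\K_\mu) = \uchi (\K)$.

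\begin{fact}\label{vasey}
Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model.
\begin{enumerate}
\item\label{vasey-mono} \cite[4.3--4.5]{vas18} The class $\ukappa (\K_\mu)$ increases with the stability cardinal $\mu$, and it contains every regular $\delta > \lambda (\K)$.
\item\label{vasey-key} \cite[4.11]{vas18} If $\mu \ge H_1$ is a strong limit stability cardinal, then $\cf (\mu) \in \ukappa (\K_\mu)$.
\item\label{vasey-sl} \cite[4.17]{vas18} A strong limit $\mu \ge \lambda' (\K) + H_1$ is a stability cardinal if and only if $\cf (\mu) \in \uchi (\K)$.
\end{enumerate}
\end{fact}

For regular $\delta$, an ultrafilter $U$ on $I$ is \emph{$\delta$-decomposable} if some $\pi : I \to \delta$ is unbounded on every member of $U$. The next lemma is standard.

\begin{lem}\label{dec}
Let $U$ be an ultrafilter on $I$.
\begin{enumerate}
\item\label{dec-sl} $U$ fixes a strong limit cardinal $\mu > |I|$ if and only if $U$ is not $\cf (\mu)$-decomposable.
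\item\label{dec-all} If $U$ is $\delta$-decomposable for all regular $\delta \le \sigma$, and $U$ fixes $\mu \ge \sigma$, then $\mu^\sigma = \mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\pi$ witnesses $\delta$-decomposability and that $\mu^{<\delta} = \mu < \mu^\delta$. The functions $i \mapsto \eta \rest \pi (i)$, for $\eta \in {}^\delta \mu$, are pairwise distinct modulo $U$ and take values in a set of size $\mu$. So $U$ does not fix $\mu$. This proves (\ref{dec-all}), because the least $\delta$ with $\mu^\delta > \mu$ is regular. It also proves one direction of (\ref{dec-sl}). For the other, if $U$ is not $\cf (\mu)$-decomposable, then each function $I \to \mu$ is bounded on a member of $U$, and there are only $\mu$ bounded functions.
\end{proof}

\begin{cor}\label{chi-cor}
Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model.
\begin{enumerate}
\item A regular $\delta$ is in $\uchi (\K)$ if and only if no $U \in \U (\K)$ is $\delta$-decomposable.
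\item $\lambda' (\K) < \beth_{H_1}$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first part, compare Theorem \ref{main} and Lemma \ref{dec}(\ref{dec-sl}) with Fact \ref{vasey}(\ref{vasey-sl}), at a high-enough strong limit cardinal of cofinality $\delta$.

For the second, let $\mu := \beth_{\lambda^+} (\lambda^\ast)$, a stability cardinal below $\beth_{H_1}$. Let $\delta \in \uchi (\K)$ with $\delta \le \lambda$. By the first part, Lemma \ref{dec}(\ref{dec-sl}) and Theorem \ref{main}, $\K$ is stable in $\beth_\delta (\lambda^\ast)$. By parts (\ref{vasey-key}) and (\ref{vasey-mono}) of Fact \ref{vasey}, $\delta \in \ukappa (\K_\mu)$. All regular $\delta > \lambda$ are in $\ukappa (\K_\mu)$ as well. So $\lambda' (\K) \le \mu$.
\end{proof}

\subsection{On the first-order form of the spectrum}

Say that the spectrum of $\K$ \emph{has the first-order form} if there is $\kappa$ such that, for all high-enough $\mu$, $\K$ is stable in $\mu$ exactly when $\mu = \mu^{<\kappa}$. By Fact \ref{vasey}(\ref{vasey-sl}), $\uchi (\K)$ is then an end segment of the regular cardinals. We will use the following results; see \cite{lip} for a survey.

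\begin{fact}\label{uf} \
\begin{enumerate}
\item\label{uf-kp} \cite{kp} For regular $\delta$, every $\delta^+$-decomposable ultrafilter is $\delta$-decomposable.
\item\label{uf-donder} \cite[4.5]{donder} If there is no inner model with a measurable cardinal, then every uniform ultrafilter on an infinite cardinal $\sigma$ is $(\aleph_0, \sigma')$-regular for all $\sigma' < \sigma$. Hence it is $\delta$-decomposable for all regular $\delta \le \sigma$.
\item\label{uf-bm} \cite{bdm} Relative to a supercompact cardinal, it is consistent that some uniform ultrafilter on $\aleph_{\omega + 1}$ is not $\aleph_n$-decomposable for any $0 < n < \omega$.
\end{enumerate}
\end{fact}

By Corollary \ref{chi-cor} and Fact \ref{uf}(\ref{uf-kp}), $\uchi (\K)$ is always closed under successors. With enough tameness, more is true.

\begin{cor}\label{alephn}
Let $\K$ be a stable $\LS (\K)$-tame AEC with a monster model. Suppose that $\K$ is $\aleph_n$-tame for some $n < \omega$, as is the case when $\LS (\K) < \aleph_\omega$. Then there is a regular $\kappa < H_1$ such that, for all $\mu \ge \lambda^\ast$, $\K$ is stable in $\mu$ if and only if $\mu = \mu^{<\kappa}$.
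\end{cor}
\begin{proof}
Let $\kappa$ be least such that $\nu^\kappa > \nu$ for some stability cardinal $\nu \ge \lambda^\ast$, and fix such a $\nu$. Then $\kappa$ is regular, and $\beth_\lambda (\lambda^\ast)$ shows that $\kappa \le \lambda$. Every stability cardinal $\mu \ge \lambda^\ast$ satisfies $\mu^{<\kappa} = \mu$. For the converse, by Theorem \ref{main} it suffices to show that each $D \in \D (\K)$ has a member of size less than $\kappa$. Lemma \ref{tree} gives $\kappa_0 \le \kappa$, so we may assume that $D = D_p$, with $p \in \gS (\EM (\T[2], \Psi))$.

Call $Y \subseteq \T$ \emph{positive} if $\T \setminus Y \notin D$. We first show that a positive $Y$ has a positive subset of size at most $\aleph_n$. Take $f, f'$ that agree outside $Y$ and satisfy $e_f^\ast p \neq e_{f'}^\ast p$. By $\aleph_n$-tameness, these types differ over $\EM (Y_0, \Psi)$ for some $Y_0 \subseteq \T$ of size at most $\aleph_n$, which we may close under initial segments. Let $f''$ agree with $f'$ on $Y_0$ and with $f$ elsewhere. Then $e_{f''}$ and $e_{f'}$ agree on $Y_0$, so $e_{f''}^\ast p \neq e_f^\ast p$. Hence $Y \cap Y_0$ is positive.

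Let $\mathcal{Y}$ be a maximal disjoint family of positive sets, each of size at most $\aleph_n$ and with no positive subset of smaller cardinality. By the previous paragraph, $\bigcup \mathcal{Y} \in D$. Considering functions that are constant on each member of $\mathcal{Y}$, we get $\nu^{|\mathcal{Y}|} \le |\nu^{\T} / D| \le \nu$. So $|\mathcal{Y}| < \kappa$.

If $Y \in \mathcal{Y}$ is infinite, then $D$ extends to an ultrafilter that contains $Y$ and is uniform on it. This ultrafilter fixes $\nu$, and by Fact \ref{uf}(\ref{uf-kp}) it is $\delta$-decomposable for all regular $\delta \le |Y|$. By Lemma \ref{dec}(\ref{dec-all}), $|Y| < \kappa$. As $\kappa$ is regular, $|\bigcup \mathcal{Y}| < \kappa$.
\end{proof}

\begin{cor}\label{measurable} \
\begin{enumerate}
\item If there is no inner model with a measurable cardinal, then the spectrum of every stable $\LS (\K)$-tame AEC $\K$ with a monster model has the first-order form.
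\item If $\sigma$ is measurable, there is a stable $\sigma$-tame AEC $\K$ with a monster model such that $\uchi (\K)$ consists of all regular cardinals except $\sigma$.
\item Relative to a supercompact cardinal, it is consistent that some stable $\aleph_{\omega + 1}$-tame AEC $\K$ with a monster model has $\aleph_1 \in \uchi (\K)$ and $\aleph_{\omega + 1} \notin \uchi (\K)$.
\end{enumerate}
In particular, the existence of a stable tame AEC with a monster model whose spectrum does not have the first-order form is equiconsistent with a measurable cardinal.
\end{cor}
\begin{proof}
For the first part, let $\sigma_U$ be the least size of a member of $U \in \U (\K)$. By Fact \ref{uf}(\ref{uf-donder}) and Lemma \ref{dec}(\ref{dec-all}), $U$ fixes $\mu \ge \lambda^\ast$ if and only if $\mu^{\sigma_U} = \mu$. Let $\kappa$ be the least infinite cardinal greater than every $\sigma_U$, and apply Theorem \ref{main}.

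For the other two parts, let $U$ be an ultrafilter on an infinite set. By Theorem \ref{converse}, Lemma \ref{dec}(\ref{dec-sl}) and Fact \ref{vasey}(\ref{vasey-sl}), $\uchi (\K^{\{U\}})$ is the class of regular $\delta$ for which $U$ is not $\delta$-decomposable. Apply this to a $\sigma$-complete nonprincipal ultrafilter on $\sigma$, and to the ultrafilter of Fact \ref{uf}(\ref{uf-bm}).
\end{proof}

\end{document}
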